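\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cU}{{\cal U}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\esp}[1]{\langle #1\rangle}
\def\be#1\ee{\begin{equation}#1\end{equation}}
\title{When is Complex Langevin exact?\\ A universal power law on compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
We determine when the Complex Langevin (CL) method is exact for a polynomial action $S$ on a compact connected Lie group, in any number of variables. We prove that an equilibrium measure either lives on translates of the group on which the density has constant phase, or gives probability at least $c/R^2$ to the event that both the action and the drift exceed $R$. Hence, unless a shift removes the sign problem, $S^2$ is not integrable and the drift criterion fails, whatever the couplings and the volume. The exponent $2$ is optimal. For $SU(N)$ lattice gauge theory the bound persists under gauge cooling of any finite strength. We also show that another choice of the noise, with the same generator on holomorphic observables, makes the method exact for $SU(N)$ at strong coupling on every finite lattice.
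\end{abstract}

\hglue1cm Keywords: Sign problem, Complex Langevin, Lattice gauge theory

\tableofcontents

\section{Introduction}

The Complex Langevin method \cite{Parisi,Klauder} attacks the sign problem by replacing a complex density $\rho=e^{-S}$ with a probability measure $P$ on the complexified configuration space. Its formal justification requires $P$ to decay quickly \cite{ASS,NNS,SSSS}. Simulations show fast decay for some parameters and slow decay for others, and much work has gone into telling the two regimes apart (see the reviews \cite{AS,Mandl}).

Salcedo and Seiler \cite{SS} asked what an equilibrium measure represents when it is not the desired one. They showed that in one variable every solution of the Schwinger-Dyson equations is a combination of line integrals, and they raised the question of group manifolds. To apply a result of this kind to CL, or to apply the necessary and sufficient conditions of \cite{MSS}, one must first know that the observables are integrable with respect to $P$.

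In this paper we settle the matter for polynomial actions on compact groups. An equilibrium in which all polynomials are integrable is always correct, so unwanted integration cycles play no role. But such an equilibrium exists only if the sign problem can be removed by a constant shift. In all other cases the action has a power tail with a universal exponent (Theorem 1). This covers the XY model at nonzero chemical potential and the Wilson action with any nonreal coupling.

We then show that gauge cooling of finite strength does not remove the tail (Theorem 2), while a different noise does remove it at strong coupling (Theorem 3). Theorems 1 and 2 do not cover densities with zeroes, such as a full fermion determinant.

\section{Motivation}

This section is descriptive; nothing in it is used in the proofs.

Consider one periodic variable. Far from the real axis a single Fourier mode dominates, say $S\approx ce^{iz}$, and the drift $\dot z=-S'(z)$ gives $\dot S\approx S^2$. Thus $w=1/S$ moves with unit speed and may pass through $w=0$. If the noise spreads the walkers over a neighborhood of that point, then $|S|>R$ has a probability proportional to the area $\pi R^{-2}$.

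This mechanism is known in one variable. Salcedo \cite{Salcedo} exhibited the resulting bias for several actions and conjectured that it is the rule, leaving open the possibility that it disappears when there are many variables. Herzog and Mattingly \cite{HM} proved power tails for polynomial drifts on $\C$ with elliptic noise, and Leimbach and Scheutzow \cite{LS} found exploding trajectories of such stochastic flows. On the real line the tail can be avoided, since the process may be confined to a strip \cite{AGS}.

For general compact groups the closest earlier result is that of Cai, Dong and Kuang \cite{CDK}: without gauge cooling, and apart from translated real actions, $P$ cannot have compact support. This leaves room for a measure with unbounded support and fast decay, which is all that the correctness criteria ask for.

To exclude such measures we have to deal with three difficulties. The noise acts only in real directions, so the support of $P$ may be thin. The drift has many degenerate directions at infinity, where the one-variable picture does not apply. Finally, a trajectory that reaches infinity is unstable, and forcing the noise to stay in a thin tube around a given path gives a bound far below any power of $R$.

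We overcome the first two by showing that the support always approaches the direction of a highest weight vector of maximal length, along which $\dot S=S^2$ holds again. For the third we keep the noise path fixed, up to a single real parameter, and tune that parameter.

\section{The general theorem}

\subsection{Definitions and statement}

Let $G$ be a compact connected Lie group, for instance a product over the links or sites of a lattice. Let $dk$ be its normalized Haar measure and $G_\C$ its complexification. We fix an invariant inner product on the Lie algebra $\g$ and an orthonormal basis $X_a$. The elements $H_a=iX_a$ are taken as an orthonormal basis of $i\g$ and of $\g_\C$. Weights are regarded as elements of $i\g$, and symbols for representations are omitted.

A {\em polynomial} is a matrix element of a finite-dimensional holomorphic representation of $G_\C$. For holomorphic $f$ we put
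\be
f_k(z)=f(kz),\qquad D_Af(z)=\frac{d}{ds}f(e^{sA}z)\Big|_{s=0},\qquad
\nabla f=\sum_a (D_{X_a}f)\,X_a\,.
\ee
A holomorphic function that is constant on a translate $Gz$ is constant on $G_\C$. In particular $\int f(kz)\,dk$ does not depend on $z$.

{\em Definition 1 (CL process):} Given the action $S$, let $K=-\nabla S$ and $F(z)=K(z)z$. The CL process solves the Stratonovich equation
\be
dZ=F(Z)\,dt+\sqrt2\sum_a X_aZ\circ dW_a
\label{cl}
\ee
with independent real Brownian motions $W_a$. It is killed if it explodes. We write $T_t(z,\cdot)$ for its transition kernels. On holomorphic functions its generator is $L=\sum_a(D_{X_a}-D_{X_a}S)D_{X_a}$.

{\em Definition 2 (admissible measures):} A probability measure $P$ on $G_\C$ is an {\em equilibrium} iff $PT_t=P$ for all $t\ge0$. It is {\em admissible} iff $PT_t\le e^{ct}P$ for some constant $c$ and all $t\geq0$.

{\em Definition 3 (correctness \cite{MSS}):} Suppose $\int_Ge^{-S}dk\ne0$. Then $P$ is {\em correct} iff every polynomial $f$ is $P$-integrable and
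\be
\int f\,dP=\esp{f}_\rho\equiv\int_G f e^{-S}dk\Big/\int_Ge^{-S}dk\,.
\ee

{\em Definition 4 (real translates):} The translate $Gz$ is {\em real} iff $\Im S$ is constant on it.

{\bf Theorem 1:} Let $S$ be a polynomial and $P$ an admissible measure. If the support of $P$ meets a translate that is not real, then there is $c>0$ such that
\be
P\big(\Re S>R,\ |K|>R\big)\ge \frac{c}{R^2}\qquad\text{for all large }R\,.
\label{tail}
\ee

{\bf Corollary 1:} Let $S$ be a polynomial with $\int_Ge^{-S}dk\neq0$.\\
i) If no translate is real, every equilibrium has $\int|S|^2dP=\int|K|^2dP=\infty$. In particular no equilibrium is correct.\\
ii) If some translate is real, there is a correct equilibrium.\\
iii) Any equilibrium in which all polynomials are integrable is correct.

{\em Proof:} i) is immediate from (\ref{tail}). On a real translate $Gz$ we have $K\in\g$, so the process stays there and is an ordinary Langevin process. Its law converges to the normalized measure $e^{-\Re S(kz)}dk$, which gives the values $\esp{f}_\rho$. This proves ii).

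In case iii), Theorem 1 shows that $P$ is carried by real translates. Hence $\int f\,dP=\int (T_tf)\,dP\to\esp{f}_\rho$ as $t\to\infty$. Dominated convergence applies because $\sup_k|f(kz)|$ is bounded by a finite sum of moduli of polynomials.\hfill$\Box$

{\em Remark 1:} The drift criterion \cite{NNS} requires the distribution of $|K|$ to decay at least exponentially. In case i) it always fails.

{\em Remark 2:} The theorem has content even if no equilibrium exists. For any starting point $z$, the normalized measure $\int_0^\infty e^{-t}T_t(z,\cdot)\,dt$ is admissible and has $z$ in its support.

\subsection{The support}

In this subsection $F$ may be any smooth vector field. Let $k_t$ be the Brownian motion on $G$ with $k_0=1$ and $dk=\sqrt2\sum_aX_ak\circ dW_a$. Writing $Z_t=k_tz_t$ turns (\ref{cl}) into the ordinary differential equation
\be
\dot z=F_{k_t}(z),\qquad F_k(z)\equiv k^{-1}F(kz)\,.
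\label{ode}
\ee
For the CL drift, $F_k(z)=-\nabla S_k(z)\,z$.

We use two standard facts. First, the law of $k_t$ on a finite time interval gives positive probability to every uniform neighborhood of a continuous path starting at $1$ \cite{SV}. Second, there is the theorem of Bony and Brezis \cite{Bony,Brezis}:

\noindent (BB) {\em A closed set $\Sigma$ is forward invariant under a locally Lipschitz vector field $E$ iff $E\phi(z)\le0$ whenever $\phi$ is smooth and $\phi|_\Sigma$ has a local maximum at $z$.}

{\bf Lemma 1:} The support $\Sigma$ of an admissible measure satisfies $G\Sigma=\Sigma$. For any continuous path $k_t$ in $G$, solutions of (\ref{ode}) starting in $\Sigma$ stay in $\Sigma$.

{\em Proof:} Let $z_0\in\Sigma$ and $k_0=1$, and let $O$ be a neighborhood of $k_tz_t$. Solutions of (\ref{ode}) depend continuously on the initial point and on the path, so $T_t(z,O)>0$ for all $z$ near $z_0$. Admissibility gives $P(O)>0$, hence $k_tz_t\in\Sigma$. Paths that run from $1$ to $g$ in a time tending to zero give $gz_0\in\Sigma$. It follows that $z_t\in\Sigma$. If $k_0\ne1$, apply this to the point $k_0z_0$ and the path $k_tk_0^{-1}$.\hfill$\Box$

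\subsection{Reduction to a quadratic equation}

We now assume the hypotheses of Theorem 1 and subtract a constant so that $\int_GS\,dk=0$. Let $V$ be the {\em real} span of the $S_k$, $k\in G$. It is a finite-dimensional representation of $G$ without invariant vectors. The functions in $V$ that are real on $\Sigma$ form an invariant subspace $V_0$. Choose an invariant complement $V_1$ and split $S=S_0+S_1$ accordingly. By hypothesis $V_1\ne0$.

Take a basis of $V_1$, orthonormal for some invariant inner product, and collect its elements in a vector $v(z)\in\cH\equiv\C^{\dim V_1}$. Then $v(gz)=gv(z)$, and $G$ acts by orthogonal matrices on the real part $\cH_\R$. We have $S_1=\ell\cdot v\equiv\ell(v)$ with $\ell\in\cH_\R$. The translates of $\ell$ span $\cH_\R$. So do the vectors $\Im v(z)$, $z\in\Sigma$, since no nonzero function in $V_1$ is real on $\Sigma$.

For $b\in\cH_\R$ define
\be
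A_b(v)=\sum_a(b\cdot X_a\Im v)\,X_a\in\g\,.
\ee
As $b$ varies, $A_b(v)$ runs through $\fm(\Im v)$, where $\fm(q)$ denotes the orthogonal complement in $\g$ of the stabilizer of $q$.

{\bf Lemma 2:} i) For any smooth function $b(z)$, the set $\Sigma$ is invariant, in both time directions, under $\dot z=iA_{b(z)}(v(z))\,z$.\\
ii) $S_0$ and $\nabla S_0$ are bounded on $\Sigma$.\\
iii) $\nabla S_0$ acts trivially on $\cH$ and is orthogonal to $\nabla S_1$.

{\em Proof:} i) Let $\phi|_\Sigma$ have a local maximum at $z$. By Lemma 1, $F_k\phi(z)\le0$ for all $k$. But $\int F_k\,dk=0$, because $\int S_k\,dk=0$. Hence $F_k\phi(z)=0$ for all $k$, and the derivative of $\phi$ along $\nabla f(z)z$ vanishes for every $f\in V$. It also vanishes along $\g z$. Since $\nabla(b\cdot v)\in\g+iA_b(v)$, it vanishes along $iA_b(v)z$. Now apply (BB).

ii) For an orthonormal basis $f_j$ of $V_0$, the holomorphic function $\sum f_j^2$ is $G$-invariant, hence constant. The $f_j$ are real on $\Sigma$, so they are bounded there. The components of $\nabla S_0$ belong to $V_0$.

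iii) Let $z\in\Sigma$, $q=\Im v(z)$, $A\in\fm(q)$ and $f\in V_0$. By i), the derivative of $\Im f$ along $iAz$ vanishes. This derivative is $\Re D_Af(z)$, which equals $D_Af(z)$ because $D_Af\in V_0$. The elements $A\in\g$ with $D_Af(z)=0$ for all $f\in V_0$ form a subalgebra, which thus contains the subalgebra $\fa_z$ generated by $\fm(q)$.

Both $\fm(q)$ and the stabilizer of $q$ normalize $\fa_z$, so $\fa_z$ is an ideal. Therefore $D_Af(kz)=0$ for all $k\in G$, $A\in\fa_z$ and $f\in V_0$, which means $D_Af=0$. So $\fm(q)$ lies in the ideal $\fa=\{A\in\g\,|\,D_AV_0=0\}$, and $\fa^\perp$ annihilates $q$. As these $q$ span $\cH_\R$, $\fa^\perp$ acts trivially on $\cH$. Finally $\nabla S_0\in\fa^\perp_\C$ and $\nabla S_1\in\fa_\C$.\hfill$\Box$

The vanishing of the averaged drift is also the starting point of \cite{CDK}. Enlarging a control system by averages of its vector fields is a classical device \cite{JK}.

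By iii), $v$ obeys a closed quadratic equation along (\ref{ode}):
\be
\dot v=Y_{k_t}(v)\,v\,,\qquad Y_k(v)\equiv\sum_a\ell(kH_av)\,H_a\,.
\label{quad}
\ee
Multiplying the inner product on $\g$ by a constant only rescales the time and $|K|$. We use this freedom to give the longest weights of $\cH$ length $1$. The eigenvalues of any $H\in i\g$ on $\cH$ are then bounded by $|H|$.

\subsection{Reaching a highest weight direction}

{\bf Lemma 3:} There are $H\in i\g$ with $|H|=1$ and $v_0\in\cH$ such that $Hv_0=v_0$, $\ell(v_0)=1$, and $v_0$ lies in the closure of $\{v(z)/r\,|\,z\in\Sigma,\ r>0\}$.

The proof uses the norm of the moment map, in the manner of Kirwan \cite{Kirwan} and Ness \cite{Ness}. We give the computation because only some of the complex directions are available to us.

{\em Proof:} Write $\cH=\cH'\oplus\cH''$, where $\cH'$ is the sum of the irreducible components whose highest weight has length $1$. Both summands are stable under complex conjugation, and the weights of $\cH''$ have length at most $\Lambda<1$. Split $v=v'+v''$ and let $\cK$ be the closure of $\{v'(z)/r\,|\,z\in\Sigma,\ r>0\}$.

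The cone $\cK$ is $G$-invariant. For real $b\in\cH'$ the equation $\dot\psi=iA_b(\psi)\psi$ is homogeneous, so by Lemma 2 i) and continuity its local flow preserves $\cK$. Thus:

\noindent $(*)$ For $\psi\in\cK$ and $B\in i\fm(\Im\psi)$ there is a smooth curve in $\cK$ through $\psi$ with velocity $B\psi$.

For a unit vector $\psi\in\cH'$ write $\esp{A}=\esp{\psi,A\psi}$ and $\tilde A=A-\esp{A}$, and define
\be
m(\psi)=\sum_a\esp{H_a}H_a\,,\qquad \Gamma_{ab}=\esp{\tilde H_a\psi,\tilde H_b\psi}\,.
\ee
We regard $m$ as a function on projective space and $\Gamma$ as a nonnegative operator on $\g_\C$. If $\psi=p+iq$, then $\esp{H_a}=-2p\cdot X_aq$, so $m(\psi)=-2iA_p(\psi)\in i\fm(q)$. Moreover:
\begin{itemize}
\item the derivative of $m$ along $B\psi$, $B\in i\g$, is $(\Gamma+\bar\Gamma)B$;
\item $\bar\Gamma-\Gamma=\ad m(\psi)$;
\item the derivative of $|m|^2$ along any vector $\eta$ is $4\Re\esp{\eta,\tilde H\psi}$, where $H=m(\psi)$.
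\end{itemize}

The function $m$ does not vanish identically on $\cK$. Indeed, take a unit vector $\psi\in\cK$ with $\Im\psi\ne0$, and $0\ne B\in i\fm(\Im\psi)$. If $m(\psi)=0$, the derivative of $(B,m)$ along the curve $(*)$ is $2|B\psi|^2>0$.

Let now $\psi=p+iq$ maximize $|m|^2$ among the unit vectors of $\cK$, and put $H=m(\psi)\ne0$. Applying $(*)$ with $B=H$ gives $\tilde H\psi=0$, that is, $H\psi=|H|^2\psi$. So $\psi$ is a critical point of $|m|^2$ on the whole projective space. The elements $e^{i\theta H}\in G$ multiply $\psi$ by arbitrary phases. Hence $i\psi\in\cK$, and $\Gamma$ commutes with $\ad H$ and therefore with $\bar\Gamma$.

We compute the Hessian of $|m|^2$ on $B\psi$ along the curve $e^{sB}\psi$. Denoting $s$-derivatives at $s=0$ by dots, we have
\be
(H,\ddot m)=2\esp{B\psi,\tilde HB\psi}=\big\langle[B,[H,B]]\big\rangle=-\big|[H,B]\big|^2 ,
\ee
and therefore
\be
\frac{d^2}{ds^2}|m|^2=2|(\Gamma+\bar\Gamma)B|^2-2|(\bar\Gamma-\Gamma)B|^2=8\,(B,\Gamma\bar\Gamma B)\,.
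\ee
The operator $\Gamma\bar\Gamma$ is nonnegative. By maximality and $(*)$, applied at $\psi$ and at $i\psi$, it vanishes on $i\fm(q)$ and on $i\fm(p)$. These two spaces span the orthogonal complement of $\{B\in i\g\,|\,B\psi=0\}$, on which it vanishes trivially. Thus $\Gamma\bar\Gamma=0$.

On an eigenspace of $\ad H$ with eigenvalue $\lambda\ge0$ this reads $\Gamma(\Gamma+\lambda)=0$, so $\Gamma=0$ there. Since $(A,\Gamma A)=|\tilde A\psi|^2$, the vector $\psi$ is an eigenvector of all these eigenspaces. Their sum contains a Borel subalgebra, so $\psi$ is a highest weight vector, of weight $m(\psi)$. As $\psi\in\cH'$, we conclude that $|m(\psi)|=1$.

So there are points of $\Sigma$ at which $|m(v')|$ is arbitrarily close to $1$, in particular larger than $\Lambda$. From such a point follow $\dot z=m(v'(z))z$. This flow is complete, and it preserves $\Sigma$ by Lemma 2 i). Along it $|m|$ does not decrease, and
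\be
\frac{d}{dt}\log|v'|=|m|^2,\qquad \frac{d}{dt}|v''|\le\Lambda|m|\,|v''|\,.
\ee
Hence $|v''|/|v'|\to0$. By compactness, some unit vector $v_0\in\cH'$ with $|m(v_0)|=1$ is a limit of vectors $v(z)/|v(z)|$, $z\in\Sigma$. For $H=m(v_0)$ we have $\esp{v_0,Hv_0}=1$ and $H\le1$, so $Hv_0=v_0$.

Since the translates of $\ell$ span $\cH_\R$, we can move $v_0$ and $H$ by an element of $G$ to get $\ell(v_0)\ne0$. A rotation $e^{i\theta H}$ and a positive rescaling then give $\ell(v_0)=1$.\hfill$\Box$

\subsection{The escape estimate and the proof of Theorem 1}

The last ingredient is stated with additional variables $n$, which will be needed for gauge cooling. Its proof is given in Appendix \ref{appA}.

{\bf Lemma 4:} Let $F$ be smooth and $P$ admissible, with support $\Sigma$. Let $\cH$ be a finite-dimensional unitary representation of $G$ with weights of length at most $1$, and $\ell$ a complex linear form on $\cH$. Let $\cN$ be a finite-dimensional real representation of $G_\C$, possibly zero. Let $x=(v,n):G_\C\to\cH\oplus\cN$ satisfy $x(gz)=gx(z)$. Assume that\\
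i) along (\ref{ode}), with $Y_k$ as in (\ref{quad}),
\be
\dot v=Y_{k_t}(v)v+B_{k_t}(n,v)\,,\qquad \dot n=Y_{k_t}(v)n+B'_{k_t}(n,n)\,,
\label{sys}
\ee
where $B_k,B_k'$ are real bilinear and smooth in $k$, and solutions starting in $\Sigma$ exist as long as $x$ stays bounded;\\
ii) $H\in i\g$ and $v_0\in\cH$ satisfy $|H|=1$, $Hv_0=v_0$ and $\ell(v_0)=1$, and the eigenvalues of $H$ on $\cN$ are real and smaller than $1$;\\
iii) $(v_0,0)$ lies in the closure of $\{x(z)/r\,|\,z\in\Sigma,\ r>0\}$.\\
Then for every $\varepsilon>0$ the sets
\be
\cA_R=\{z\in G_\C\,:\,|v(z)/r-v_0|<\varepsilon\text{ for some }r>R\}
\ee
satisfy $\liminf_{R\to\infty}R^2P(\cA_R)>0$.

{\em Proof of Theorem 1:} Take $\cN=0$. Assumption i) follows from (\ref{quad}) and Lemma 2 ii). Assumptions ii) and iii) are Lemma 3. For small $\varepsilon$ we have, on $\cA_R$,
\be
\Re S_1>R/2\,,\qquad |K|\ge|\nabla S_1|\ge|\ell(Hv)|>R/2\,.
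\ee
Since $S_0$ is bounded on $\Sigma$, (\ref{tail}) follows.\hfill$\Box$

\section{Lattice models}

\subsection{Examples}

{\em Example 1:} For $G=U(1)$ and $S=i\beta\cos x$ with real $\beta\ne0$, the equilibrium density is $1/(4\pi\cosh^2y)$ \cite{Salcedo}. Here $P(|S|>R)$ and $P(|K|>R)$ are $O(R^{-2})$, so the exponent in Theorem 1 cannot be improved.

{\em Example 2:} The XY model has $S=-\beta\sum_{j,\nu}\cos(x_j-x_{j+\hat\nu}-i\mu\delta_{\nu0})$ with $\beta>0$, on a periodic lattice of extent at least $3$ in each direction. The translate by $iy$ can be real only if $y_j-y_{j+\hat0}=\mu$ for all $j$. Summing around the time direction gives $\mu=0$. So CL has no correct equilibrium at any $\beta>0$ and $\mu\ne0$.

{\em Example 3:} Let $S=\beta s$, where the polynomial $s$ is real and nonconstant on $G$, with mean zero. The Wilson action is of this form. A real translate requires $\int S(kz)^2dk=\beta^2\int_Gs^2dk$ to be positive. So CL has no correct equilibrium for any nonreal $\beta$.

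\subsection{Gauge cooling}

Consider a finite graph whose oriented links $l$ join distinct sites. Let $G$ have one factor $SU(N)$, $N\ge2$, for each link, with the same inner product on each factor, and write $z=(U_l)$. We take
\be
S=\sum_\gamma\beta_\gamma\tr U_\gamma\,,\qquad\beta_\gamma\in\C\,,
\label{loops}
\ee
where $\gamma$ runs over oriented loops that use no site or link twice, and $U_\gamma$ is the holonomy. The reversed loop is denoted by $\gamma^{-1}$. For $N=2$ the two traces agree, and we take $\beta_{\gamma^{-1}}=\beta_\gamma$.

Gauge cooling \cite{cool} is a gradient descent of a unitarity norm $\cU$ along the complex gauge orbits. We allow both usual norms,
\be
\cU=\sum_l\tr u_lu_l^\dagger\,,\qquad u_l=U_l\quad\text{or}\quad u_l=U_l\oplus(U_l^T)^{-1}\,.
\ee
Put $\chi(A)=A$ in the first case and $\chi(A)=A-A^{-1}$ in the second. For a site $j$ let $M_j$ be the traceless part of
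\be
\sum_{l\text{ out of }j}\chi(U_lU_l^\dagger)-\sum_{l\text{ into }j}\chi(U_l^\dagger U_l)\,.
\ee
Cooling with strength $\alpha$ adds to the drift $F$ the vector field $\Theta$ whose component on the link $l$ from $j$ to $j'$ is
\be
\Theta_l=-\alpha\,(M_jU_l-U_lM_{j'})\,.
\ee
It satisfies $\Theta\,\cU=-2\alpha\sum_j\tr M_j^2$.

{\bf Theorem 2:} Let $n_0$ be the maximal length of a loop with $\beta_\gamma\ne0$. Assume that $n_0\ge3$ and that $\beta_{\gamma^{-1}}\ne\overline{\beta_\gamma}$ for some loop of length $n_0$. Then for every $0<\alpha<\infty$, every admissible measure of the cooled process satisfies (\ref{tail}).

This includes the Wilson action with nonreal couplings, as on real-time contours. For $N\ge3$ it also includes a Wilson action plus Polyakov loop terms with unequal real coefficients for the two orientations, if the time extent is at least $4$. Since $S^2$ is gauge invariant, restricting to gauge invariant observables does not restore correctness.

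{\em Proof:} We verify the assumptions of Lemma 4.

{\em Step 1: $G\subset\Sigma$.} The function $\cU$ is proper, so it has a minimum on $\Sigma$, at some point $z$. By Lemma 1, $F_k\,\cU(z)\ge0$ for all $k$. We average over $k$. The contribution of $S$ averages to zero. That of the cooling is $-2\alpha\sum_j\tr M_j(kz)^2$, because $\cU(kz)=\cU(z)$. Hence $M_j(kz)=0$ for all $j$ and $k$.

Varying $k$ on a single link shows that $\chi(U_lU_l^\dagger)$ commutes with $SU(N)$. As $\chi$ is strictly increasing on $(0,\infty)$ and $\det U_l=1$, we get $U_lU_l^\dagger=1$. So $z\in G$, and $G\subset\Sigma$.

{\em Step 2: a path to infinity.} Let $\T\subset G$ consist of the diagonal configurations. Its complexification $\T_\C$ is the fixed point set of the global conjugations by diagonal matrices. For $k\in\T$ the fields $F_k$ commute with these conjugations, so they are tangent to $\T_\C$ and preserve $\Sigma\cap\T_\C$.

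For $z=e^\zeta\in\T_\C$ we have
\be
S=\sum_\nu c_\nu e^{(\nu,\zeta)}\,,\qquad K=\sum_\nu c_\nu e^{(\nu,\zeta)}\,\nu\,,
\ee
where the exponentials are the diagonal entries of the $U_\gamma$, and $(\cdot,\cdot)$ is bilinear. Take the loop $\gamma$ of the hypothesis, oriented so that $|\beta_\gamma|\ge|\beta_{\gamma^{-1}}|$, and let $H$ be the weight of the entry $(U_\gamma)_{11}$. Then $c_H=\beta_\gamma$ and $c_{-H}=\beta_{\gamma^{-1}}$, both doubled if $N=2$. We normalize the inner product so that $|H|=1$. On each link the eigenvalues of $H$ then have modulus at most $1/n_0$.

We average $F_k$ over $k=e^{i\vartheta}\in\T$ with the nonnegative weight $1+\cos((H,\vartheta)-\vartheta_0)$. Only $\Theta$, which is $\T$-invariant on $\T_\C$, and the two terms $\nu=\pm H$ survive. At a real point $\zeta=y$, a suitable choice of $\vartheta_0$ makes the real part of the averaged velocity equal to
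\be
h\big((H,y)\big)H+\Theta(y)\,,\qquad h(s)=\tfrac12\big|c_He^s-\overline{c_{-H}}\,e^{-s}\big|\,.
\label{field}
\ee
The imaginary part is tangent to the $\T$-orbit. So by (BB) the closed set $\{y\text{ real}\,|\,e^y\in\Sigma\}$ is forward invariant under (\ref{field}). It contains $y=0$ by Step 1.

Our hypothesis gives $h(s)\ge ce^s$ for $s\ge0$, with $c>0$. Gauge invariance gives $(H,\Theta)=0$. We can therefore use $s=(H,y)$ as time along the trajectory from $y=0$:
\be
\frac{dy}{ds}=H+\frac{\Theta(y)}{h(s)}\,,\qquad \frac{d\,\cU}{ds}\le\frac2{n_0}\,\cU\,.
\ee
The trajectory exists for all $s\geq0$, and $|\Theta|\le C\,\cU\le C'e^{2s/n_0}$. Since $n_0\ge3$, $\Theta/h$ is integrable, and $y(s)-sH$ converges.

{\em Step 3: the variables $v$ and $n$.} For each loop $\gamma'$ with $\beta_{\gamma'}\neq0$, form the tensor product over its links of the matrices $U_l$ or $(U_l^T)^{-1}$, according to the direction of traversal. Let $v(z)$ be the list of these tensor products, and let $n(z)=(u_l\otimes\bar u_l)_l$. The spaces $\cH$ and $\cN$ are the corresponding full matrix spaces, with $G_\C$ acting by left multiplication.

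Then $S=\ell(v)$ for a linear form $\ell$, and the weights of $\cH$ have length at most $1$. The eigenvalues of $H$ on $\cN$ are real and at most $2/n_0<1$. The field $\Theta_k$ multiplies each link from the left and from the right by traceless matrices that are real linear in $n$. This gives (\ref{sys}), and a bound on $n$ confines $z$ to a compact set.

By Step 2, $e^{-s}n(e^{y(s)})\to0$, and $e^{-s}v(e^{y(s)})$ converges to a vector $v_0$ with $Hv_0=v_0$ and $\ell(v_0)=c_H\ne0$. A rotation $e^{i\theta H}$ and a rescaling give $\ell(v_0)=1$. Lemma 4 applies, and we conclude as in the proof of Theorem 1.\hfill$\Box$

{\em Remark 3:} Complete cooling, in which $\cU$ is minimized over the gauge orbit at every instant, is a different process. It can confine the $SU(2)$ Polyakov chain \cite{CDD,CDK}. Theorem 2 shows that for a chain of at least three links the confinement is lost at every finite $\alpha$. The ``skirts'' seen in \cite{cool} can shrink as $\alpha$ grows, but they never disappear.

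\subsection{A noise for which the method is exact}

The generator $L$ does not determine the process, since the noise may be rotated by any complex orthogonal matrix depending on $z$. This freedom is known in quantum optics as a diffusion gauge \cite{POC,DD}. We use it to place the noise halfway between left and right multiplication.

Let $G$ again be a product of factors $SU(N)$, with inner product $-\tr XY$ on each. Put $\Pi_l=U_lU_l^\dagger$, and let $W_l$ be independent standard Brownian motions in $\mathfrak{su}(N)$.

{\em Definition 5 (balanced process):} This is the It\^o process
\be
dU_l=\Big(K_l\,dt+\sqrt2\;\Pi_l^{1/4}\,dW_l\;\Pi_l^{-1/4}-\big(N-\tfrac1N\big)dt\Big)U_l\,.
\label{bal}
\ee

Without the factors $\Pi_l^{\pm1/4}$ this is the It\^o form of (\ref{cl}). The tensor $\sum_aX_a\otimes X_a$ is invariant under complex conjugations $X\mapsto gXg^{-1}$, $g\in SL(N,\C)$, so the generator on holomorphic functions is still $L$. The determinant of $U_l$ has neither drift nor martingale part, and so it stays equal to $1$.

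{\bf Theorem 3:} Let $S$ be holomorphic near the compact set
\[
\cB=\{z\in G_\C\,|\,\tr\Pi_l\le4N\text{ for all }l\}\,.
\]
Assume that $|K_l+K_l^\dagger|\le N/3$ on $\cB$ for all $l$, in the Hilbert-Schmidt norm. Then $\int_Ge^{-S}dk\ne0$, and the balanced process started in $\cB$ stays in $\cB$. For every $f$ holomorphic near $\cB$,
\be
\E_zf(Z_t)\to\esp{f}_\rho
\ee
exponentially fast, uniformly in $z\in\cB$.

The hypothesis is local. It holds for the Wilson action with complex couplings of modulus below a threshold that does not depend on the volume. By a Neumann series for the inverse fermion matrix, it still holds after including Wilson fermions with hopping parameter $\kappa$ and chemical potential $\mu$, if $\kappa e^{|\mu|}$ is below such a threshold.

{\em Proof:} Fix a link and drop its index. Let $\sigma_1\ge\dots\ge\sigma_N$ be the singular values of $U$, and set
\be
D^2=N\tr\Pi-(\tr\Pi^{1/2})^2=\sum_{i<j}(\sigma_i-\sigma_j)^2\,.
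\ee
We apply It\^o's formula to $\tr\Pi$. The martingale part vanishes because $\tr(X_a\Pi)$ is imaginary. The It\^o correction is $2\sum_a\tr(\Pi^{1/2}X_a\Pi^{1/2}X_a^\dagger)$. Using $\sum_aX_aAX_a^\dagger=\tr A-A/N$ we find
\be
\frac{d}{dt}\tr\Pi=\tr\big((K+K^\dagger)\Pi\big)-2D^2\le-2D\Big(D-\frac{\sqrt N}{3}\,\sigma_1\Big)\,.
\ee
Here we used that the traceless part of $\Pi$ has norm at most $2\sigma_1D/\sqrt N$.

If $\tr\Pi\ge3.8N$, then $\sigma_1\ge\sqrt{3.8}$ and $\sigma_N\le1$, so
\be
D\ge\sqrt{N/2}\,(\sigma_1-\sigma_N)>0.34\sqrt N\,\sigma_1\,.
\ee
In that range $\tr\Pi$ decreases at a rate bounded away from zero. Hence the process stays in $\cB$. After a fixed time $t_0$ it lies in $\cB'=\{\tr\Pi_l\le3.8N\text{ for all }l\}$.

For $z$ near $\cB$, the operator $L$ is elliptic on the compact manifold $Gz$. Parametrizing $Gz$ by $k\in G$, we solve $\partial_tf_t=Lf_t$, $f_0=f$, on each translate. The coefficients and the data depend holomorphically on $z$, and so does the solution. By uniqueness these solutions define a single holomorphic function $f_t$ near $\cB$. It\^o's formula gives $f_t(z)=\E_zf(Z_t)$ on $\cB$.

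Thus the convex hulls of the sets $f_t(\cB)$ decrease with $t$, and $f_{t+t_0}(\cB)$ lies in the convex hull of $f_t(\cB')$. The interior of $\cB$ is connected and contains the compact set $\cB'$. By Montel's theorem and the open mapping theorem there is $\theta<1$ such that $\operatorname{diam}g(\cB')\le\theta\operatorname{diam}g(\cB)$ for all $g$ holomorphic near $\cB$. So $f_t$ converges exponentially fast on $\cB$ to a constant $c(f)$.

Integration by parts shows that $\int_Gf_te^{-S}dk$ does not depend on $t$. Hence
\be
c(f)\int_Ge^{-S}dk=\int_Gfe^{-S}dk\,.
\ee
The choice $f=e^S$ gives $\int_Ge^{-S}dk\ne0$, and then $c(f)=\esp{f}_\rho$.\hfill$\Box$

\section{Conclusions and outlook}

For polynomial actions on compact groups, the standard CL process has a correct equilibrium exactly when a shift removes the sign problem. Otherwise the action has infinite variance in every equilibrium. Thus the phenomenon that Salcedo \cite{Salcedo} expected to be typical in one variable, the excursion to infinity and the power tail it produces, persists in any number of variables. For $SU(N)$ loop actions it also persists under gauge cooling of finite strength.

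This does not contradict the good numerical results obtained with the method. The constant $c$ in (\ref{tail}) can be extremely small, and we have not estimated it. Nor have we shown that a given low-order observable is biased, or excluded that conditionally convergent averages are useful. What follows is that, in these models, the crossover between fast and slow decay seen in simulations concerns the size of the tail and not its presence. A theory of the standard method should therefore aim at error bounds.

Theorem 3 shows that the obstruction can be removed by changing the noise. For the Wilson action at small nonreal coupling, the standard and the balanced process have the same generator on observables, and only the second is exact. We do not know how far towards weak coupling the balanced process remains exact, or how it performs numerically.

The main open case is that of light dynamical fermions. There the drift has poles, so the averaging argument of Lemma 2 fails and the support may end at the zeroes of the density. This is the situation in which the integration cycles of \cite{SS} are known to appear.

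\appendix

\section{Proof of the escape estimate}
\label{appA}

We prove Lemma 4. Put $Q_k(v)=Y_k(v)v$ and $Y^0=Y_1(v_0)$, where $1$ is the unit of $G$.

\subsection{Algebra near a highest weight vector}

Let $\Omega=\sum_aH_a\otimes H_a$. It is Hermitian on $\cH\otimes\cH$ and commutes with $G_\C$. Let $\cE$ be the range of $\Omega-1$ and put $e(v)=(\Omega-1)(v\otimes v)\in\cE$. These are Kostant's quadrics \cite{Lich}. We have $e(gv)=ge(v)$ and
\be
Q_k(v)=\ell(kv)\,v+(\ell k\otimes1)\,e(v)\,.
\label{Qe}
\ee

Choose a Cartan subalgebra containing $H$, with an orthonormal basis $h_j$ and root vectors $E_\alpha$ such that $\Omega=\sum h_j\otimes h_j+\sum E_\alpha\otimes E_{-\alpha}$. A vector with $H$-eigenvalue $1$ has weight $H$. It is annihilated by every $E_\alpha$ with $\alpha(H)\ge0$, since no weight is longer than $1$. This has three consequences.

(a) $\Omega=1$ on the eigenspace of $H$ with eigenvalue $2$ in $\cH\otimes\cH$. Hence $e(v_0)=0$, and the eigenvalues of $H$ on $\cE$ are smaller than $2$.

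(b) $Y^0=H+\sum_{\alpha(H)>0}\ell(E_{-\alpha}v_0)E_\alpha$. The sum strictly raises the eigenvalues of $H$, so $Y^0$ and $H$ have the same spectrum on $\cH$, $\cE$ and $\cN$.

(c) The derivative $DQ_1(v_0)$ has the simple eigenvalue $2$, and its other eigenvalues are real and at most $1$. Indeed, on the subspace $\g_\C v_0$, which contains $v_0$, the derivative of $e$ vanishes. By (\ref{Qe}), $DQ_1(v_0)$ acts there as $v\mapsto v+\ell(v)v_0$. On the quotient $\cH/\g_\C v_0$ it acts as $Y^0$.

\subsection{Coordinates at infinity}

Where $\ell(v)\ne0$ we define
\be
w=\frac1{\ell(v)},\quad u=wv,\quad\varphi=\arg w,\quad y=\big(e(u),|w|n\big)\in\cE\oplus\cN,\quad ds=\frac{dt}{|w|}\,.
\ee
For bounded $u$, (\ref{sys}) and (\ref{Qe}) give
\be
\dot w=-\omega\,,\qquad\omega=\ell(k_tu)+O(|y|)\,,\qquad\frac{du}{ds}=O(|y|)\,.
\label{wu}
\ee
For the two components $y_1,y_2$ of $y$, the equivariance of $e$ gives
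\begin{align}
\frac{dy_1}{ds}&=e^{-i\varphi}\big(Y_{k_t}(u)-2\omega\big)y_1+O(|y_2|)\,,\\
\frac{dy_2}{ds}&=\big(e^{-i\varphi}Y_{k_t}(u)\big)y_2-\Re(e^{-i\varphi}\omega)\,y_2+O(|y_2|^2)\,.
\end{align}
The error terms are linear and quadratic in $y_2$, respectively. So $dy/ds=My$, with a matrix $M$ depending continuously on $(k_t,u,\varphi,y)$. At $(1,v_0,0,0)$ it is block triangular, with diagonal blocks $Y^0-2$ on $\cE$ and $Y^0-1$ on $\cN$. By (a), (b) and assumption ii), its spectrum there is negative.

Hence there are a Euclidean norm on $\cE\oplus\cN$ and numbers $\delta>0$, $0<\theta<1/4$ such that, for all small $\eta>0$,
\be
\frac{d|y|}{ds}\le-\delta|y|\,,\qquad|\omega-1|<\sin\theta<\tfrac14
\label{contr}
\ee
in the region $|\varphi|\le3\theta$, $\operatorname{dist}(k_t,1)\le\eta$, $|u-v_0|\le\eta$, $|y|\le\eta$. We take $\eta$ small also in terms of $\varepsilon$ and of the spectral gaps used in Sec.~\ref{near}.

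By (\ref{wu}) and (\ref{contr}), if $|u-v_0|+|y|$ is initially small enough, the bounds on $u$ and $y$ persist as long as those on $\varphi$ and $k_t$ hold. Finally,
\be
|w|\,\dot\varphi=\sin\varphi-\Im\big((\omega-1)e^{-i\varphi}\big)\,,
\ee
so $|\varphi|$ is strictly increasing when $\theta\le|\varphi|\le3\theta$.

\subsection{A trajectory that reaches infinity}

By iii) there are $r_0>0$ and a relatively open set $O\subset\Sigma$, with $P(O)>0$, on which $x/r_0$ is as close to $(v_0,0)$ as we wish. Put $t_1=\tau/r_0$, with $\tau$ small, and $t_2=3/r_0$. With positive probability the Brownian path $k_t$ stays within $\eta$ of $1$ on $[0,t_2]$ and is H\"older continuous with exponent $1/3$. Fix such a path and a point $z\in O$.

For $|\xi|\le2\theta$ let $z^\xi_t$ solve
\be
\dot z^\xi=F_{k_t}(z^\xi)+\frac{i\xi}{t_1}\,1_{\{t<t_1\}}\,Hz^\xi\,,\qquad z_0^\xi=z\,.
\ee
Then $k_tz^\xi_t$ is the trajectory of the process that corresponds, through (\ref{ode}), to the modified path
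\be
k_t^\xi=k_t\exp\big(i\xi\min(t/t_1,1)H\big)\,.
\ee
It stays in $\Sigma$ and exists as long as $x^\xi(t)\equiv x(z_t^\xi)$ is bounded.

Since (\ref{sys}) is quadratic, $x^\xi(t_1)/r_0=e^{i\xi H}x(z)/r_0+O(\tau)$, and this vector depends smoothly on $\xi$. Choosing $O$ and $\tau$ suitably, at time $t_1$ we have $|u-v_0|+|y|$ as small as required, $|w|\le5/(4r_0)$, and $|\varphi+\xi|<\theta/2$. For $t>t_1$ all $x^\xi$ solve the same equation (\ref{sys}).

Follow each solution while $w\ne0$ and $|\varphi|<3\theta$. During this time $\Re w$ is positive and decreases at a rate of at least $3/4$, so we stop before $t_2$. Let $I_\pm$ be the set of $\xi$ for which $\pm\varphi>\theta$ at some time in this period. These sets are relatively open. They are disjoint because $|\varphi|$ increases beyond $\theta$, and $\mp2\theta\in I_\pm$.

Hence some $\xi_*\in(-2\theta,2\theta)$ belongs to neither set. For this value $|\varphi|\le\theta$ throughout, and $w$ reaches $0$ at a time $t_*<t_2$.

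Write $\sigma=t_*-t$. By (\ref{contr}), $\frac34\sigma\le|w|\le\frac54\sigma$. Therefore $y=O(\sigma^\kappa)$, where $\kappa=\min(4\delta/5,1/3)$. By (\ref{wu}), $u=u_*+O(\sigma^\kappa)$ for some $u_*$ with $e(u_*)=0$, and $\omega=\ell(k_*u_*)+O(\sigma^\kappa)$, where $k_*=k_{t_*}$. Consequently
\be
\sigma\,x^{\xi_*}(t)=(v_*,0)+O(\sigma^\kappa)\,,\qquad v_*=u_*/\ell(k_*u_*)\,.
\label{asym}
\ee
Here $v_*=v_0+O(\eta)$, and $Q_{k_*}(v_*)=v_*$ by (\ref{Qe}).

\subsection{Neighboring trajectories}
\label{near}

Constants in this subsection may depend on $z$ and on the path. Let $A$ be the derivative of the right-hand side of (\ref{sys}) at $k=k_*$, $x=(v_*,0)$. It is block triangular, with diagonal blocks $DQ_{k_*}(v_*)$ on $\cH$ and $Y_{k_*}(v_*)$ on $\cN$.

By homogeneity, $v_*$ is an eigenvector of the first block with eigenvalue exactly $2$. By (b), (c) and the smallness of $\eta$, this eigenvalue is simple over $\C$, and all other eigenvalues of both blocks have real part below $3/2$. So there is a norm in which $\|e^{sA}\|\le e^{2s}$ for $s\ge0$.

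Put $\Delta=x^\xi-x^{\xi_*}$. Since (\ref{sys}) is quadratic, (\ref{asym}) gives, for $t\geq t_1$,
\be
\dot\Delta=\sigma^{-1}\big(A+O(\sigma^\kappa)\big)\Delta+O(\|\Delta\|^2)\,.
\ee
The upper right derivative of $g=\sigma^2\|\Delta\|$ therefore satisfies
\be
\dot g\le C\big(\sigma^{\kappa-1}+g\,\sigma^{-2}\big)g\,,\qquad g(t_1)\le C|\xi-\xi_*|\,.
\ee
Let $C_1=3C\exp(Ct_*^\kappa/\kappa)$. If $g\le C_1|\xi-\xi_*|$ on $[t_1,t]$, Gronwall's inequality gives
\be
g(t)\le\tfrac13C_1|\xi-\xi_*|\exp\big(CC_1|\xi-\xi_*|/\sigma\big)\,.
\ee
For any $c_0\le1/(CC_1)$, a continuity argument now shows that $x^\xi$ exists and $g\le C_1|\xi-\xi_*|$ as long as $\sigma\ge|\xi-\xi_*|/c_0$. In that range $\|\sigma\Delta\|\le C_1c_0$.

Take $c_0$ small and $R$ large. On the rectangle
\be
|\xi-\xi_*|\le\frac{c_0}{2R}\,,\qquad\frac1{2R}<t_*-t<\frac1R
\ee
we get $|\sigma\,v(k_tz_t^\xi)-v_0|<\varepsilon$, so that $k_tz^\xi_t\in\cA_R$. Let $a_R(z,k)$ be the area of the set of $(\xi,t)\in[-2\theta,2\theta]\times[0,t_2]$ for which $z_t^\xi$ exists and $k_tz_t^\xi\in\cA_R$. We have shown that
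\be
\liminf_{R\to\infty}R^2a_R(z,k)>0
\label{area}
\ee
for all $z\in O$ and all paths in an event of positive probability.

\subsection{Averaging over the noise}

Put $W=\sum_aX_aW_a$. The path $k^\xi$ solves the same equation as $k$, with $W$ shifted by $\frac{\xi}{\sqrt2\,t_1}\int_0^{\min(t,t_1)}\operatorname{Ad}(k_s)(iH)\,ds$. This shift is adapted and has bounded derivative. By Girsanov's theorem, $k^\xi$ is a Brownian motion on $G$ under the density
\be
J_\xi=\exp\Big(-\frac{\xi}{\sqrt2\,t_1}\int_0^{t_1}\big(\operatorname{Ad}(k_s)(iH),dW_s\big)-\frac{\xi^2}{4t_1}\Big)\,.
\ee
The minimum $J$ of $J_\xi$ over $|\xi|\le2\theta$ is almost surely positive. For each $\xi$, admissibility gives
\be
C\,P(\cA_R)\ge\int P(dz)\int_0^{t_2}T_t(z,\cA_R)\,dt
=\int P(dz)\;\E\Big[J_\xi\int_0^{t_2}1_{\cA_R}(k_tz_t^\xi)\,dt\Big]\,,
\ee
with $C$ independent of $R$ and $\xi$. Integrating over $\xi$ we obtain
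\be
4\theta\,C\,R^2P(\cA_R)\ge\int_OP(dz)\;\E\big[J\,R^2a_R(z,k)\big]\,.
\ee
By Fatou's lemma and (\ref{area}), the lower limit of the right-hand side is positive along every sequence $R\to\infty$.\hfill$\Box$

\end{document}
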